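\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}

\newcommand*{\E}{\mathbb{E}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\CF}{\mathcal{F}}
\newcommand*{\CD}{\mathcal{D}}
\newcommand*{\CR}{\mathcal{R}}
\newcommand*{\EE}[1]{\E\left[#1\right]}
\newcommand*{\scal}[1]{\left\langle #1 \right\rangle}
\newcommand*{\nrm}[1]{\left\| #1 \right\|}
\newcommand*{\abs}[1]{\left| #1 \right|}
\newcommand*{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\Zbar}{\overline{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\trace}{Tr}

\newtheorem{defn}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{thm}{Theorem}[section]
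\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Optimal estimation of the geometric median\\ from incomplete high-dimensional data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geometric median of a random vector is estimated from a sample in which each coordinate is observed, independently, with probability $p$. No symmetry and no moment are assumed, and the dimension may be infinite, so that there need not be any complete observation. A recursive estimator, based on an analytic continuation of the spatial sign in the observation rate, is shown to converge almost surely for every $p>0$. For $p>1/2$ its steps are bounded and unbiased, and its averaged version is asymptotically normal. The dimension-free minimax rates are then determined. The quadratic risk is of order $1/((2p-1)n)$ if $p>1/2$, of order $\ln(n)/n$ if $p=1/2$, and of order $n^{-p/(1-p)}$, up to logarithmic factors, if $p<1/2$. In particular, the parametric rate can be reached uniformly in the dimension if and only if $p>1/2$.
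\end{abstract}

\section{Introduction}

Large tables of high-dimensional data often suffer from two defects at the same time: some rows are outlying, and many cells are empty. A classical answer to the first defect is to replace the mean of the random vector $X$ by its geometric median,
\begin{equation}
\label{eq:median}
m:=\operatorname*{argmin}_{\alpha} G(\alpha),\qquad G(\alpha):=\EE{\nrm{X-\alpha}-\nrm{X}}.
\end{equation}
It is well defined in any separable Hilbert space as soon as $X$ is not concentrated on a line, and its breakdown point is $1/2$ (\cite{Kem87}). With complete data, an averaged stochastic gradient algorithm estimates it at rate $\sqrt n$, whatever the dimension (\cite{CCZ13}).

The second defect is more troublesome, even in the simplest model, where each of the $d$ coordinates is observed independently with probability $p$. Keeping only the complete rows leaves about $np^d$ of them, which is less than one as soon as $d$ exceeds a multiple of $\ln(n)$. The mean can be computed one coordinate at a time, but the norm in \eqref{eq:median} couples all of them. Recently, \cite{GGRS26} proposed to run the stochastic gradient algorithm on the observed coordinates only. They proved its convergence and its asymptotic normality for general missingness mechanisms. Its limit is identified with $m$ under an assumption of central symmetry. Without symmetry, as these authors point out, the limit is the minimizer of another criterion, which depends on the mechanism. This leaves open the basic question: can the geometric median of an arbitrary distribution be recovered from incomplete data at a rate which does not depend on the dimension, and what is the best such rate?

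\medskip

Corrections for missing entries are known for some other criteria. For least squares, rescaling the observed products is enough (\cite{LW12}, \cite{SBDJ20}). \cite{RVSP26} build an unbiased estimating equation for logistic regression. \cite{GS26} reduce the bias of stochastic gradients by erasing additional entries and applying Richardson extrapolation, an idea which is close to the simulation-extrapolation method of \cite{CS94}.

From a technical point of view, the closest results concern lossy population recovery, that is, the estimation of the probability of a given binary string from erased samples (\cite{DRWY12}, \cite{MS13}). \cite{PSW17} proved that the quadratic risk is then of order $1/n$ for $p\geq 1/2$ and $n^{-p/(1-p)}$, up to logarithms, for $p<1/2$; see also \cite{DOS17}. The threshold $1/2$, the exponent $p/(1-p)$ and their explanation by complex analysis on two tangent discs come from these works. They deal with one bounded functional of a law on the discrete cube, whereas the gradient of $G$ is vector valued, singular, and sensitive to coordinates of all orders of magnitude.

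\medskip

In this work we answer the question above. Erase each coordinate of a vector $z$ with probability $1-t$, and take the expectation of the spatial sign of what remains. Our main observation is that this function of $t$ extends to the complex disc $\abs{1-t}<1$, with a bound which depends neither on $z$ nor on the dimension. When $p>1/2$, its value at $t=1/p$ undoes the erasures exactly. When $p\leq 1/2$, this point is no longer in the disc, and we use instead a contour integral, whose bias vanishes and whose variance grows along the iterations. The resulting algorithm makes one pass over the data. Lower bounds show that its rate is optimal, up to a constant if $p\geq 1/2$ and up to a power of $\ln(n)$ otherwise. In contrast with population recovery, the parametric rate is already lost at $p=1/2$.

\medskip

Section 2 defines the estimators and states the results. Two explicit examples, given in Section 3, show why a correction is needed and where the threshold comes from. All the proofs can be found in Section 4.

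\section{Notations, assumptions and main results}

Let $2\leq d\leq\infty$ and let $H$ be the Euclidean space $\R^d$, or $\ell^2$ if $d=\infty$, with canonical basis $(e_j)$. For $z\in H$ and a set $S$ of indices, write $z_S=\sum_{j\in S}z_je_j$. A \emph{$p$-sample} is a random set which contains each index, independently, with probability $p$. Let $X$ be a random element of $H$ and let $S$ be an independent $p$-sample, where $p\in(0,1]$ is known. Given independent copies $(X_n,S_n)_{n\geq1}$ of $(X,S)$, we only observe $S_n$ and $(X_n)_{S_n}$.

The spatial sign is $U(z)=z/\nrm{z}$, with $U(0)=0$. The function $G$ is convex, and
\[
\Phi(\alpha):=-\EE{U(X-\alpha)}
\]
is a subgradient of $G$ at $\alpha$. It is the gradient if $\PP(X=\alpha)=0$. We therefore need to estimate $U(z)$ from $z_S$, and we do so with the following function.

\begin{defn}
Let $\CD=\{t\in\mathbb{C}:\abs{1-t}<1\}$. For $z\in H$ and $t\in\CD$, let $F_z(t)$ be the complex vector with coordinates
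\begin{equation}
\label{eq:defF}
F_z(t)_j=\frac{t\,z_j}{\sqrt\pi}\int_0^\infty e^{-\lambda z_j^2}\prod_{i\neq j}\left(1-t\big(1-e^{-\lambda z_i^2}\big)\right)\frac{d\lambda}{\sqrt\lambda}
\end{equation}
if $z_j\neq0$, and $F_z(t)_j=0$ otherwise.
\end{defn}

\begin{prop}
\label{prp:F}
The coordinates of $F_z$ are holomorphic on $\CD$, and $F_z(1)=U(z)$. For all $z\in H$, $t\in\CD$ and $p\in(0,1]$, if $S$ is a $p$-sample,
\begin{equation}
\label{eq:F}
\EE{F_{z_S}(t)}=F_z(pt)
\qquad\text{and}\qquad
\nrm{F_z(t)}^2\leq\frac{\abs{t}^2}{1-\abs{1-t}} .
\end{equation}
\end{prop}

If $p>1/2$, then $1/p\in\CD$ and we set $\Psi_\infty(z)=F_z(1/p)$. By Proposition~\ref{prp:F}, for every $z\in H$,
\begin{equation}
\label{eq:unbiased}
\EE{\Psi_\infty(z_S)}=U(z),\qquad \nrm{\Psi_\infty(z)}^2\leq\frac{1}{p(2p-1)} .
\end{equation}
To cover all the values of $p$, define
\[
\kappa=\max\left(0,\frac1{2p}-1\right),\qquad \rho=\frac{1}{1+2\kappa}=\min\left(1,\frac{p}{1-p}\right).
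\]
Given a tuning parameter $T\in[4,\infty)$, let $b=1+\kappa+1/T$ and $\ell=1/(b-1)$, and set
\begin{equation}
\label{eq:defPsiT}
\Psi_T(z)=\frac1{2i\pi}\int_{\re w=b}K_T(w)\,F_z\!\left(\frac1{pw}\right)dw,
\qquad
K_T(w)=\frac{e^{(T+\ell)(w-1)}-e^{T(w-1)}}{\ell\,(w-1)^2},
\end{equation}
the line being oriented upwards. The parameter $T$ balances the bias and the size of this estimator.

\begin{prop}
\label{prp:Psi}
For all $p\in(0,1]$, $T\in[4,\infty)$ and $z\in H$, the vector $\Psi_T(z)$ belongs to $H$, and
\[
\nrm{\EE{\Psi_T(z_S)}-U(z)}\leq\frac{6}{p}\sqrt T\,e^{-T/2},
\qquad
\nrm{\Psi_T(z)}\leq 6\sqrt{T/p}\;e^{\kappa T}.
\]
\end{prop}

Starting from $Z_1=0$, the recursive estimator of $m$ and its averaged version are
\begin{equation}
\label{eq:algo}
Z_{n+1}=Z_n+\gamma_n\,\Psi_{T_n}\big((X_n-Z_n)_{S_n}\big),
\qquad
\Zbar_n=\frac1n\sum_{k=1}^nZ_k,
\end{equation}
where $(\gamma_n)$ is a deterministic sequence of steps. We consider two choices of $T_n$: the \emph{truncated} algorithm, for which $T_n=4+\rho\ln(n)$, and, if $p>1/2$, the \emph{unbiased} algorithm, for which $T_n=\infty$. Only the observed coordinates of $X_n$ enter \eqref{eq:algo}. For a given $\lambda$ and $t$, the products in \eqref{eq:defF} can be computed for all $j$ in a number of operations proportional to the number of observed coordinates.

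\medskip

The following assumptions will be used.
\begin{itemize}
\item[\textbf{A1.}] The law of $X$ is not concentrated on a straight line.
\item[\textbf{A2.}] $\E\big[\nrm{X-m}^{-2}\big]<\infty$.
\item[\textbf{A3.}] $\PP(\scal{X-m,e_j}=0)=0$ for every index $j$.
\item[\textbf{A4.}] For a given $r\in(0,1/5]$ and every straight line $D$ of $H$,
\[
\PP(\nrm{X}\leq1)\geq\frac34,\qquad \PP(\dist(X,D)\geq r)\geq\frac12 .
\]
\end{itemize}

\begin{rem}
Assumption \textbf{A1} ensures that $m$ exists and is unique (\cite{Kem87}). Assumptions \textbf{A2} and \textbf{A3} are only needed for the central limit theorem. Assumption \textbf{A4} is a quantitative form of \textbf{A1}, which is used for the uniform bounds, and in which the radius $1$ only fixes the scale. It allows atoms and arbitrarily heavy tails, and it implies $\nrm{m}\leq3$.
\end{rem}

Our first result is that the true median is recovered as soon as \textbf{A1} holds, for any observation rate.

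\begin{thm}
\label{thm:as}
Assume \textbf{A1}. Let $p\in(0,1]$ and $\gamma_n=c_\gamma n^{-\gamma}$, with $c_\gamma>0$ and $1-\rho/2<\gamma\leq1$. Then $\nrm{Z_n-m}\to0$ almost surely, for the truncated algorithm and, if $p>1/2$, for the unbiased one.
\end{thm}

Under \textbf{A4}, a projected version satisfies non asymptotic bounds in which $d$ does not appear.

\begin{prop}
\label{prp:rate}
Assume \textbf{A4}. Let $\mu=r^2/512$ and $\gamma_n=2/(\mu(n+1))$, and project $Z_{n+1}$ on the ball $\{\nrm{\alpha}\leq3\}$ after each step of \eqref{eq:algo}. For all $n\geq1$, the unbiased algorithm satisfies
\[
\E\nrm{Z_{n+1}-m}^2\leq\frac{4}{\mu^2\,p(2p-1)\,n},
\]
and the truncated algorithm satisfies
\[
\E\nrm{Z_{n+1}-m}^2\leq\frac{C_p}{\mu^2}\,\frac{\ln(en)}{n^{\rho}},
\]
where $C_p$ only depends on $p$ and is bounded for $p\in[1/2,1]$.
\end{prop}

When $p>1/2$, averaging gives the parametric rate without projection and without any knowledge of $r$.

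\begin{thm}
\label{thm:clt}
Assume \textbf{A1}--\textbf{A3}. Let $p>1/2$ and $\gamma_n=c_\gamma n^{-\gamma}$, with $c_\gamma>0$ and $1/2<\gamma<1$. For the unbiased algorithm,
\[
\sqrt n\left(\Zbar_n-m\right)\xrightarrow[n\to\infty]{\mathcal{L}}\mathcal{N}\left(0,\Gamma^{-1}\Sigma_p\Gamma^{-1}\right),
\]
where
\[
\Gamma=\EE{\frac{\mathbf{I}_H-U(X-m)\otimes U(X-m)}{\nrm{X-m}}}
\]
and $\Sigma_p$ is the covariance operator of $\Psi_\infty((X-m)_S)$. Moreover $\trace(\Sigma_p)\leq1/(p(2p-1))$.
\end{thm}

For $p=1$ the trace is equal to $1$, and the limit is the one of \cite{CCZ13}. If one cell out of ten is empty, the trace is less than $1.39$, in any dimension.

\medskip

Our main result says that the rates of Proposition~\ref{prp:rate} are optimal among all estimators, recursive or not. Consider the minimax risk
\[
\CR_n(d,p)=\inf_{\widehat m}\ \sup\ \E\nrm{\widehat m-m}^2,
\]
where the supremum runs over the laws on $H$ which satisfy \textbf{A4}, and the infimum over the estimators based on the first $n$ incomplete observations. We use the convention $1/0=\infty$.

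\begin{thm}
\label{thm:minimax}
\begin{itemize}
\item[(i)] There are absolute constants $c>0$ and $n_0$, and a constant $C=C(r)$, such that, for all $p\in[1/2,1]$, $n\geq n_0$ and $\sqrt n\leq d\leq\infty$,
\[
\frac cn\min\left(\frac1{2p-1},\,\ln n\right)\leq\CR_n(d,p)\leq\frac Cn\min\left(\frac1{2p-1},\,\ln n\right).
\]
\item[(ii)] For each $p\in(0,1/2)$ there are constants $n_0=n_0(p)$ and $C=C(p,r)$ such that, for all $n\geq n_0$ and $(\ln n)^6\leq d\leq\infty$,
\[
n^{-p/(1-p)}(\ln n)^{-48}\leq\CR_n(d,p)\leq C\,n^{-p/(1-p)}\ln n .
\]
The lower bound remains true if the supremum is restricted to laws such that $\nrm{X}\leq1$ almost surely and $\sup_\alpha\E\big[\nrm{X-\alpha}^{-2}\big]\leq15$.
\end{itemize}
The upper bounds hold in every dimension.
\end{thm}

\begin{rem}
The slow rate in (ii) is not due to heavy tails or to atoms, and it is reached in a dimension which is only a power of $\ln(n)$. We have not tried to optimize the exponents $6$ and $48$, and the exact logarithmic factor in (ii) is not determined here. The lower bound in (i) does use very heavy tails.
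\end{rem}

\begin{rem}
If the coordinates are observed independently with known unequal probabilities $p_j\geq p$, the model is recovered by keeping each observed coordinate with probability $p/p_j$. We make no claim when the erasures depend on each other or on $X$.
\end{rem}

\section{Examples}

When $d$ is finite, $F_z$ is a polynomial, and Proposition~\ref{prp:F} gives its values on $(0,1]$. Hence
\begin{equation}
\label{eq:poly}
F_z(t)=\sum_{A\subset\{1,\dots,d\}}t^{\abs{A}}(1-t)^{d-\abs{A}}\,U(z_A).
\end{equation}
For $t>1$, the absolute values of the coefficients add up to $(2t-1)^d$, so that the bound in \eqref{eq:F} reflects strong cancellations.

\subsection{The plane}

Let $d=2$ and $p<1$, and suppose that $X$ has a density. The criterion of \cite{GGRS26} is, up to a constant,
\[
\EE{\nrm{(X-\alpha)_S}-\nrm{X_S}}=p^2G(\alpha)+p(1-p)\sum_{j=1}^2\EE{\abs{\scal{X-\alpha,e_j}}-\abs{\scal{X,e_j}}}.
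\]
Its gradient vanishes at $m$ only if both coordinates of $m$ are marginal medians. This fails, for instance, for a slight smoothing of the uniform law on $\{0,e_1,e_2\}$. The coordinates of $m$ are then close to $(3-\sqrt3)/6$, while the marginal medians are close to $0$.

By \eqref{eq:poly}, our unbiased step is $p^{-1}\sign(z_j)e_j$ if only $z_j$ is observed, and
\[
p^{-2}\Big(U(z)-(1-p)\big(\sign(z_1),\sign(z_2)\big)\Big)
\]
if both coordinates are observed. On average, the complete rows cancel the pull of the incomplete ones towards the marginal medians.

\subsection{Coordinates with separated scales}

Suppose that $\abs{z_1}\gg\abs{z_2}\gg\dots\gg\abs{z_d}>0$. Then $U(z_A)$ is close to $\sign(z_k)e_k$, where $k=\min A$. As the ratios tend to infinity,
\[
F_z(t)\longrightarrow\sum_{k=1}^dt(1-t)^{k-1}\sign(z_k)\,e_k .
\]
At $t=1/p$, the squared norm of this limit is $p^{-2}\sum_{k=0}^{d-1}((1-p)/p)^{2k}$. If $p>1/2$, it tends to $1/(2p-1)$ as $d$ grows, so that the bound in \eqref{eq:unbiased} is sharp up to the factor $p$. It is equal to $4d$ if $p=1/2$, and it grows exponentially if $p<1/2$. The weights $(1-1/p)^{k-1}$ are those of the unbiased estimator in population recovery. At $p=1/2$ each of them is bounded, but they now accumulate along orthogonal directions. The proof of Theorem~\ref{thm:minimax}~(i) shows that no estimator can avoid this accumulation.

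\section{Proofs}

\begin{notation}
The letters $c$ and $C$ denote positive constants which may change from line to line. We write $\CF_n$ for the $\sigma$-algebra generated by $(X_k,S_k)_{k<n}$, and
\[
V_n=\Psi_{T_n}\big((X_n-Z_n)_{S_n}\big),\qquad E_n=Z_n-m .
\]
We will often use the elementary inequality
\begin{equation}
\label{eq:unit}
\nrm{U(z)-U(z')}\leq2\nrm{z-z'}/\nrm{z},\qquad z\neq0 .
\end{equation}
\end{notation}

\subsection{Consequences of the assumptions}

\begin{lem}
\label{lem:growth}
Under \textbf{A1} there are $r,R,\eta>0$ such that, for every straight line $D$,
\begin{equation}
\label{eq:spread}
\PP\big(\nrm{X}\leq R,\ \dist(X,D)\geq r\big)\geq\eta .
\end{equation}
If \eqref{eq:spread} holds and $\max(\nrm{\alpha},\nrm{m})\leq M$, then
\begin{equation}
\label{eq:growth}
\scal{\Phi(\alpha),\alpha-m}\geq\frac{\eta r^2}{2(R+M)^3}\nrm{\alpha-m}^2 .
\end{equation}
Under \textbf{A4}, $\nrm{m}\leq3$, and $\scal{\Phi(\alpha),\alpha-m}\geq\mu\nrm{\alpha-m}^2$ whenever $\nrm{\alpha}\leq3$.
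\end{lem}

\begin{proof}
Choose three non collinear points in the support of $X$. If they are all within $2r$ of a line, one of them is within $4r$ of the segment joining the other two, which is impossible for small $r$. For such an $r$, every line is at distance at least $r$ from one of the three balls of radius $r$ around these points. The balls have positive probability, and \eqref{eq:spread} follows.

Let $\alpha\neq m$, $v=U(\alpha-m)$ and $D=m+\R v$. For every $x$, the function $s\mapsto\nrm{x-m-sv}$ is convex. If $x\notin D$, its second derivative is $\dist(x,D)^2/\nrm{x-m-sv}^3$. Thus $s\mapsto G(m+sv)$ is strongly convex on $[0,\nrm{\alpha-m}]$, with modulus $\eta r^2/(R+M)^3$, and it is minimal at $0$. Since $\scal{\Phi(\alpha),\alpha-m}\geq G(\alpha)-G(m)$, we get \eqref{eq:growth}.

Under \textbf{A4}, if $\nrm{\alpha}>3$ then $G(\alpha)\geq\frac34(\nrm{\alpha}-2)-\frac14\nrm{\alpha}>0=G(0)$. Hence $\nrm{m}\leq3$, and we apply \eqref{eq:growth} with $R=1$, $M=3$ and $\eta=1/4$.
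\end{proof}

\subsection{First properties of the steps}

\begin{proof}[Proof of Proposition~\ref{prp:F}]
Let $t\in\CD$ and $\tau=1-\abs{1-t}\in(0,1]$. For $u\in[0,1]$,
\begin{equation}
\label{eq:factor}
\abs{1-tu}=\abs{(1-u)+u(1-t)}\leq1-\tau u\leq1 .
\end{equation}
The numbers $u_i=1-e^{-\lambda z_i^2}$ lie in $[0,1]$ and satisfy $\sum_iu_i\leq\lambda\nrm{z}^2$. The product in \eqref{eq:defF} is therefore holomorphic in $t$ and bounded by $1$ on $\CD$, and $F_z(\cdot)_j$ is holomorphic by dominated convergence. The identity
\begin{equation}
\label{eq:laplace}
\frac1{\sqrt s}=\frac1{\sqrt\pi}\int_0^\infty e^{-\lambda s}\frac{d\lambda}{\sqrt\lambda},\qquad s>0,
\end{equation}
gives $F_z(1)=U(z)$.

Replacing $z$ by $z_S$ multiplies \eqref{eq:defF} by $\ind{j\in S}$ and changes the factor of index $i$ into $1-tu_i\ind{i\in S}$. These factors are independent and bounded by $1$, with expectations $1-ptu_i$. By Fubini's theorem, $\EE{F_{z_S}(t)_j}=F_z(pt)_j$.

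We now bound the norm. By \eqref{eq:factor},
\begin{equation}
\label{eq:domination}
\abs{F_z(t)_j}\leq\frac{\abs{t}}{\tau}\abs{F_z(\tau)_j}.
\end{equation}
Let $A$ be a $\tau$-sample. By what precedes, $F_z(\tau)_j=\EE{U(z_A)_j}$. Since $U(z_A)_j$ vanishes unless $j\in A$, the Cauchy--Schwarz inequality gives
\[
F_z(\tau)_j^2\leq\tau\,\EE{U(z_A)_j^2}.
\]
Summing over $j$, we get $\nrm{F_z(\tau)}^2\leq\tau$. Together with \eqref{eq:domination}, this yields $\nrm{F_z(t)}^2\leq\abs{t}^2/\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:Psi}]
The map $w\mapsto t=1/w$ sends the half-plane $\re w>1/2$ onto $\CD$, and
\[
1-\abs{1-t}\geq\tfrac12\big(1-\abs{1-t}^2\big)=\abs{t}^2\left(\re w-\tfrac12\right).
\]
Hence
\begin{equation}
\label{eq:halfplane}
\nrm{F_z(1/w)}^2\leq\frac1{\re w-1/2}.
\end{equation}
Moreover, for any real $x\neq1$, since $\int_\R\abs{x-1+iy}^{-2}dy=\pi/\abs{x-1}$,
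\begin{equation}
\label{eq:kernel}
\frac1{2\pi}\int_\R\abs{K_T(x+iy)}dy\leq\frac{e^{T(x-1)}\big(1+e^{\ell(x-1)}\big)}{2\ell\abs{x-1}} .
\end{equation}
We have $pb-1/2\geq p/T$, so that $\nrm{F_z(1/(pw))}\leq\sqrt{T/p}$ on the line $\re w=b$. For $x=b$, the right hand side of \eqref{eq:kernel} is $\frac12e(1+e)e^{\kappa T}\leq6e^{\kappa T}$. This proves the bound on $\nrm{\Psi_T(z)}$. The vector $\Psi_T(z)$ is real, because the integrand takes conjugate values at conjugate points.

By \eqref{eq:F} and Fubini's theorem,
\[
\EE{\Psi_T(z_S)}=\frac1{2i\pi}\int_{\re w=b}K_T(w)F_z(1/w)\,dw .
\]
Let $a=1/2+1/T\leq3/4$. On the strip $a\leq\re w\leq b$, the function $F_z(1/w)$ is bounded by $\sqrt T$ and $K_T(w)=O(\abs{w}^{-2})$ at infinity. The only singularity of $K_T$ is a simple pole at $1$, with residue $1$. The residue theorem, applied to each coordinate, gives
\[
\EE{\Psi_T(z_S)}-U(z)=\frac1{2i\pi}\int_{\re w=a}K_T(w)F_z(1/w)\,dw .
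\]
By \eqref{eq:kernel}, the norm of this vector is at most $4e(b-1)\sqrt Te^{-T/2}$. We conclude with $b-1\leq1/(2p)$.
\end{proof}

Let us record what this means for the algorithm. Since $(X_n,S_n)$ is independent of $\CF_n$,
\begin{equation}
\label{eq:steps}
\nrm{\EE{V_n\mid\CF_n}+\Phi(Z_n)}\leq\delta_n,\qquad\nrm{V_n}\leq\sigma_n,
\end{equation}
with deterministic $\delta_n$ and $\sigma_n$. For the unbiased algorithm, $\delta_n=0$ and $\sigma_n^2=1/(p(2p-1))$. For the truncated one, since $2\kappa\rho=1-\rho$,
\begin{equation}
\label{eq:sizes}
\delta_n^2\leq C_p\,n^{-\rho}\ln(en),\qquad\sigma_n^2\leq C_p\,n^{1-\rho}\ln(en),
\end{equation}
where $C_p$ is bounded for $p\geq1/2$. Expanding the square in \eqref{eq:algo}, we obtain
\begin{equation}
\label{eq:onestep}
\EE{\nrm{E_{n+1}}^2\mid\CF_n}\leq\nrm{E_n}^2-2\gamma_n\scal{\Phi(Z_n),E_n}+2\gamma_n\delta_n\nrm{E_n}+\gamma_n^2\sigma_n^2 .
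\end{equation}
This remains true after a projection on a ball which contains $m$.

\subsection{Almost sure convergence}

We prove Theorem~\ref{thm:as}. The vanishing bias and the growing variance are handled as for the kernel weighted steps of \cite{CCZ12}. By \eqref{eq:onestep} and $2\nrm{E_n}\leq1+\nrm{E_n}^2$,
\[
\EE{\nrm{E_{n+1}}^2\mid\CF_n}\leq(1+\gamma_n\delta_n)\nrm{E_n}^2+\gamma_n\delta_n+\gamma_n^2\sigma_n^2-2\gamma_n\scal{\Phi(Z_n),E_n}.
\]
The scalar product is nonnegative. Since $\gamma>1-\rho/2$, the series $\sum\gamma_n\delta_n$ and $\sum\gamma_n^2\sigma_n^2$ converge. By the theorem of \cite{RS71}, almost surely, $\nrm{E_n}$ has a finite limit and $\sum\gamma_n\scal{\Phi(Z_n),E_n}<\infty$. The trajectory is then bounded, so that \eqref{eq:growth} gives $\sum\gamma_n\nrm{E_n}^2<\infty$. As $\sum\gamma_n=\infty$, the limit is zero.

\subsection{Proof of Proposition~\ref{prp:rate}}

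Let $a_n=\E\nrm{E_n}^2$. We use \eqref{eq:onestep}, Lemma~\ref{lem:growth} and $2\delta_n\nrm{E_n}\leq\mu\nrm{E_n}^2+\delta_n^2/\mu$ to get
\[
a_{n+1}\leq(1-\mu\gamma_n)a_n+\gamma_n\delta_n^2/\mu+\gamma_n^2\sigma_n^2 .
\]
Here $1-\mu\gamma_n=(n-1)/(n+1)$. Multiplying by $n(n+1)$ and summing,
\[
a_{n+1}\leq\frac1{\mu^2n(n+1)}\sum_{k=1}^n\left(2k\delta_k^2+4\sigma_k^2\right).
\]
The two bounds follow from \eqref{eq:unbiased} and \eqref{eq:sizes}. Choosing the better of the two algorithms, we also obtain the upper bounds of Theorem~\ref{thm:minimax}.

\subsection{Proof of Theorem~\ref{thm:clt}}

We follow the linearization scheme of \cite{PJ92} and \cite{CCZ13}. The new point is the continuity of the step, which may fail without \textbf{A3}, because \eqref{eq:poly} contains the signs of the coordinates.

\paragraph{Step 1 --- Continuity of the step.}
We claim that
\begin{equation}
\label{eq:continuity}
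\omega(\alpha):=\E\nrm{\Psi_\infty((X-\alpha)_S)-\Psi_\infty((X-m)_S)}^2\xrightarrow[\alpha\to m]{}0 .
\end{equation}
By \textbf{A3}, almost surely, $z=(X-m)_S$ satisfies $z_j\neq0$ for all $j\in S$. Fix such a realization, and let $z'\to z$, with $z'$ supported by $S$. For each $\lambda$ the products in \eqref{eq:defF} converge, since their factors are bounded by $1$ and $\sum_i\abs{z_i'^2-z_i^2}\to0$. As $z_j\neq0$, dominated convergence shows that $F_{z'}(1/p)_j\to F_z(1/p)_j$ for $j\in S$. The other coordinates are zero.

Let $\tau=2-1/p$ and let $A$ be a $\tau$-sample. We have $U(z'_A)\to U(z_A)$ for every value of $A$: either $z_A\neq0$, or $A\cap S=\emptyset$ and both vectors vanish. Hence $F_{z'}(\tau)\to F_z(\tau)$ in $H$. The domination \eqref{eq:domination} then turns the coordinatewise convergence of $F_{z'}(1/p)$ into convergence in $H$. Since $\Psi_\infty$ is bounded, \eqref{eq:continuity} follows.

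\paragraph{Step 2 --- Linearization.}
By \textbf{A2} there is no atom at $m$, so that $\Phi(m)=0$. For $z\neq0$ and $h\in H$,
\[
\nrm{U(z-h)-U(z)+\frac{h-\scal{U(z),h}U(z)}{\nrm{z}}}\leq C\frac{\nrm{h}^2}{\nrm{z}^2}.
\]
This is Taylor's formula if $\nrm{h}\leq\nrm{z}/2$, and otherwise the left hand side is at most $2+\nrm{h}/\nrm{z}$. By \textbf{A2}, the remainder $R_n=\Phi(Z_n)-\Gamma E_n$ thus satisfies $\nrm{R_n}\leq C\nrm{E_n}^2$. The operator $\Gamma$ is bounded and self-adjoint. For a unit vector $v$, by \eqref{eq:spread},
\[
\scal{\Gamma v,v}=\EE{\frac{\dist(X,m+\R v)^2}{\nrm{X-m}^3}}\geq\frac{\eta r^2}{(R+\nrm{m})^3},
\]
so that $\Gamma$ has a bounded inverse. With the martingale differences $\xi_n=V_n+\Phi(Z_n)$, the algorithm reads $\Gamma E_n=\xi_n-R_n+(E_n-E_{n+1})/\gamma_n$. A summation by parts gives
\begin{equation}
\label{eq:decomposition}
n\Gamma(\Zbar_n-m)=\sum_{k=1}^n\xi_k-\sum_{k=1}^nR_k+\frac{E_1}{\gamma_1}-\frac{E_{n+1}}{\gamma_n}+\sum_{k=2}^n\left(\frac1{\gamma_k}-\frac1{\gamma_{k-1}}\right)E_k .
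\end{equation}

\paragraph{Step 3 --- The martingale.}
The vectors $W_k=\Psi_\infty((X_k-m)_{S_k})$ are independent, identically distributed and bounded, with mean $-\Phi(m)=0$ and covariance $\Sigma_p$. The bound on $\trace(\Sigma_p)$ comes from \eqref{eq:unbiased}. The $\xi_k-W_k$ are martingale differences, and $\E\nrm{\xi_k-W_k}^2\leq\EE{\omega(Z_k)}$, which tends to $0$ by Theorem~\ref{thm:as}, \eqref{eq:continuity} and the boundedness of $\omega$. Hence $n^{-1/2}\sum_{k\leq n}(\xi_k-W_k)\to0$ in $L^2$. By the central limit theorem in separable Hilbert spaces, $n^{-1/2}\sum_{k\leq n}\xi_k$ converges in law to $\mathcal{N}(0,\Sigma_p)$.

\paragraph{Step 4 --- The other terms.}
For $M\geq\nrm{m}$, let $\Omega_{M,n}=\{\max_{k\leq n}\nrm{Z_k}\leq M\}\in\CF_n$ and $a_n=\E[\ind{\Omega_{M,n}}\nrm{E_n}^2]$. By \eqref{eq:onestep} and \eqref{eq:growth}, there is $c_M>0$ such that
\[
a_{n+1}\leq(1-c_M\gamma_n)a_n+C\gamma_n^2 .
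\]
Since $\gamma_n-\gamma_{n+1}=o(\gamma_n^2)$, an induction gives $a_n\leq C_M\gamma_n$. On $\Omega_M=\bigcap_n\Omega_{M,n}$, the $L^1$ norm of $\sum_{k\leq n}R_k$ is therefore $O(n^{1-\gamma})$, and that of the last three terms of \eqref{eq:decomposition} is $O(n^{\gamma/2})$. Both are $o(\sqrt n)$. By Theorem~\ref{thm:as}, $\PP(\Omega_M)\to1$ as $M\to\infty$, and the proof is complete.

\subsection{Proof of Theorem~\ref{thm:minimax}: the lower bound for $p\geq1/2$}

We use two standard facts (see Chapter 2 of \cite{Tsy09}). The average of the two error probabilities of a test between laws $Q$ and $Q'$ is at least $(1-\TV(Q,Q'))/2$, and
\begin{equation}
\label{eq:pinsker}
\TV\big(Q^{\otimes n},Q'^{\otimes n}\big)^2\leq n\,\chi^2(Q,Q')/2 .
\end{equation}
We also need random scales which do not reveal how many of them have been erased. Sequences of this kind are known, see for instance \cite{JSC16}. We include a proof.

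\begin{lem}
\label{lem:scales}
For all $N\geq1$ and $\varepsilon>0$ there are bounded random integers $1\leq x_1<\dots<x_N$ such that any two subsequences of the same length have laws within $\varepsilon$ in total variation.
\end{lem}

\begin{proof}
The case $N=1$ is trivial. By induction, let $y_2<\dots<y_N$ be such a sequence of length $N-1$ for $\varepsilon/2$, and let $y_1$ be a constant integer larger than all its possible values. Fix an integer $M$. Given $y$, draw independent variables $u_i$, uniform on $\{1,\dots,M^{y_i}\}$, and set $x_i=u_1+\dots+u_i$.

The subsequence of indices $i_1<\dots<i_s$ is encoded by $(x_{i_1},x_{i_2}-x_{i_1},\dots,x_{i_s}-x_{i_{s-1}})$. Conditionally on $y$ and on the $u_l$ with $l\notin\{1,i_2,\dots,i_s\}$, this vector is a translate of $(u_1,u_{i_2},\dots,u_{i_s})$, and each coordinate is shifted by at most $N/M$ times its range. Their laws are thus within $N^2/M$. The law of $(u_1,u_{i_2},\dots,u_{i_s})$ is the image of the law of $(y_{i_2},\dots,y_{i_s})$ by a Markov kernel which only depends on $s$. Two subsequences of length $s$ are therefore within $\varepsilon/2+2N^2/M$, and we take $M$ large.
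\end{proof}

In the rest of this section, $n$ is larger than an absolute constant, and all the estimates are uniform in $p\in[1/2,1]$.

\paragraph{Step 1 --- A family of laws.}
Let $q=1-p$ and
\[
N=\lceil\sqrt n\,\rceil,\qquad J=\left\lceil\min\left(\frac1{8(2p-1)},\frac{\ln n}{20}\right)\right\rceil,\qquad\beta^2=\frac N{200\,nJ}.
\]
Define real numbers $\Delta_k$, which vanish for $k\geq J$, by
\[
\sum_k\Delta_k\zeta^k=\beta\sum_{i=0}^{J-1}\left(\frac{q-\zeta}p\right)^i .
\]
Substituting $\zeta=q+pu$ and identifying the coefficients of $u^i$, we get
\begin{equation}
\label{eq:thinned}
\sum_{k\geq i}\Delta_k\binom kip^iq^{k-i}=(-1)^i\beta,\qquad0\leq i<J .
\end{equation}
For $i<J$ we have $(q/p)^i\geq1-2i(2p-1)\geq1/2$. Also $(1+q)/p\leq3$ and $\beta\leq n^{-1/4}$. Writing $\Delta^*=\max_k\abs{\Delta_k}$, we deduce that
\begin{equation}
\label{eq:Delta}
\Delta_0\geq\beta J/2,\qquad\Delta^*\leq3^J\beta\leq3n^{1/18}\beta,\qquad J\Delta^*\leq1/2 .
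\end{equation}

Take the sequence of Lemma~\ref{lem:scales} with $\varepsilon=1/(8n)$, and set $b_k=B^{x_{N-k}}$ for $0\leq k<N$, where $B$ is a large number. Thus $b_0>b_1>\dots>b_{N-1}$. Independently, let $j\mapsto k(j)$ be a uniform bijection from $\{1,\dots,N\}$ onto $\{0,\dots,N-1\}$. For $\theta\in\{-1,1\}^N$, draw conditionally independent signs $\epsilon_j$ with means $\theta_j\Delta_{k(j)}$, and set
\[
Y=\sum_{j=1}^N\epsilon_j\,b_{k(j)}\,e_j .
\]
Let $\nu$ be the uniform law on the unit sphere of $\R^N\subset H$, and let $P_\theta=\frac34\nu+\frac14\mathcal{L}(Y)$.

Any line $D$ lies in a linear subspace of dimension $2$. Under $\nu$, the squared norm of the projection on this subspace has mean at most $2/N$. By Markov's inequality, $\nu(\dist(\cdot,D)<r)\leq3/N$. Hence $P_\theta$ satisfies \textbf{A4}.

\paragraph{Step 2 --- Neighbouring laws are hard to distinguish.}
Suppose that $\theta$ and $\theta'$ differ only at the index $j$. We may replace $S$ by $S\cap\{1,\dots,N\}$, whose cardinality is denoted by $s$. List its elements as $j_0,\dots,j_{s-1}$, by decreasing value of $\abs{Y_l}$. We first study the reduced observation $(j_i,\epsilon_{j_i})_{i<s}$, in which the magnitudes are forgotten.

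The law of the list $(j_i)$ does not depend on $\theta$. Given this list, the true ranks $k_i=k(j_i)$ enumerate, in increasing order, a uniform subset of size $s$ of $\{0,\dots,N-1\}$. Denote by $\E_s$ the expectation over this subset. Since $k_i\geq i$, the conditional density of the observed signs with respect to the uniform law is
\[
L_\theta=\E_s\prod_{i<\min(s,J)}\left(1+\epsilon_{j_i}\theta_{j_i}\Delta_{k_i}\right)\in[1/2,2].
\]
We have $L_\theta=L_{\theta'}$ unless $j=j_i$ for some $i<J$. By symmetry, this event has probability at most $J/N$. On this event,
\begin{equation}
\label{eq:difference}
\abs{L_\theta-L_{\theta'}}\leq2\abs{\E_s\Delta_{k_i}}+4J(\Delta^*)^2,
\end{equation}
and the last term is $o(\beta)$ by \eqref{eq:Delta}.

By Hoeffding's inequality, $\abs{s/N-p}\leq N^{-1/4}$ except with probability at most $2e^{-2\sqrt N}$. Assume that this holds, and reveal one by one whether $0,1,\dots,J-1$ belong to the random subset. Each conditional probability is within $N^{-1/4}+2J/N$ of $p$. The trace of the subset on $\{0,\dots,J-1\}$, which determines $\Delta_{k_i}$, is thus within $J(N^{-1/4}+2J/N)$ of a $p$-sample in total variation. For a $p$-sample, $\PP(k_i=k)=p\binom kip^iq^{k-i}$. By \eqref{eq:thinned} and \eqref{eq:Delta},
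\[
\abs{\E_s\Delta_{k_i}}\leq p\beta+2\Delta^*J\big(N^{-1/4}+2J/N\big)\leq(1+o(1))\beta .
\]
The right hand side of \eqref{eq:difference} is therefore at most $3\beta$, and the $\chi^2$ divergence between the reduced observations is at most
\[
18\beta^2J/N+16e^{-2\sqrt N}\leq\frac1{10n}.
\]
By \eqref{eq:pinsker}, the laws of $n$ reduced observations are within $1/4$ in total variation.

The full observation of $Y$ also contains $(b_{k_0},\dots,b_{k_{s-1}})$. Given $S$, the bijection and the signs, the law of this vector is within $1/(8n)$ of a law which only depends on $s$. The laws of $n$ full observations under $\theta$ and $\theta'$ are thus within $1/4+2/8=1/2$. Mixing with $\nu$ is a randomization which does not depend on $\theta$, so that the same bound holds for $n$ incomplete observations from $P_\theta$ and $P_{\theta'}$.

Let $v_\theta=(\Delta_0/N)\theta$. If $\widehat v$ is any estimator of $v_\theta$, the sign of $\widehat v_j$ is a test for $\theta_j$, and an error of this test costs at least $(\Delta_0/N)^2$. Averaging over $\theta$ as in Assouad's lemma, we get
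\begin{equation}
\label{eq:assouad}
\max_\theta\E_\theta\nrm{\widehat v-v_\theta}^2\geq\frac N4\left(\frac{\Delta_0}N\right)^2\geq\frac J{3200\,n}.
\end{equation}

\paragraph{Step 3 --- Back to the median.}
Let $\Phi_\nu(\alpha)=-\int U(x-\alpha)\,\nu(dx)$ for $\alpha\in\R^N$. By rotation invariance, $\int\nrm{x-\alpha}^{-1}\nu(dx)$ is the mean of $\nrm{\cdot}^{-1}$ over a sphere of radius $\nrm{\alpha}$ centered at a unit vector. This function is superharmonic for $N\geq3$, so that the mean is at most $1$. By \eqref{eq:unit}, $\Phi_\nu$ is $2$-Lipschitz.

The median $m_\theta$ of $P_\theta$ lies in $\R^N$ and satisfies $\nrm{m_\theta}\leq3$. For $B>3$ it is not an atom, so that $3\Phi_\nu(m_\theta)=\E_\theta[U(Y-m_\theta)]$. Let $j^*$ be the index such that $k(j^*)=0$. Then $\E_\theta[\epsilon_{j^*}e_{j^*}]=v_\theta$ and, by \eqref{eq:unit},
\[
\nrm{U(Y-m_\theta)-\epsilon_{j^*}e_{j^*}}\leq\frac{2(3+\sqrt Nb_1)}{b_0}\leq\frac1n,
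\]
provided that $B$ is large enough. Hence $\nrm{3\Phi_\nu(m_\theta)-v_\theta}\leq1/n$. Given an estimator $\widehat m$, which we may project on $\R^N$, set $\widehat v=3\Phi_\nu(\widehat m)$. We obtain
\[
\nrm{\widehat v-v_\theta}^2\leq72\nrm{\widehat m-m_\theta}^2+2n^{-2}.
\]
With \eqref{eq:assouad}, this gives $\CR_n(d,p)\geq cJ/n$, which is the lower bound in (i).

\subsection{Proof of Theorem~\ref{thm:minimax}: the lower bound for $p<1/2$}

As in \cite{PSW17}, we perturb the law of the number of nonzero coordinates, using a generating function which is small on a disc tangent to the unit circle. We choose a rational function. It is nonnegative on $[0,1]$, which forces the median to move, and it is controlled slightly outside the unit disc, which allows a small dimension. In this section the constants may depend on $p$, and $n$ is large. Set
\[
T=\big\lceil\rho(\ln n+19\ln\ln n)\big\rceil,\qquad N=T^6 .
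\]
Since $\rho=p/(1-p)<1$, we have $T\leq\ln n$ and $N+3\leq(\ln n)^6\leq d$.

\paragraph{Step 1 --- A generating function.}
With $w=1/(1-\zeta)$, define
\[
g(\zeta)=\left(1+\frac{w-1/2}T\right)^{-T^2}=\varphi(\zeta)^{T^2},\qquad\varphi(\zeta)=\frac{2T(1-\zeta)}{2T+1-(2T-1)\zeta}.
\]
Let $\varrho=1+1/(2T)$. The M\"obius map $\varphi$ has real coefficients and no pole in $\{\abs{\zeta}\leq\varrho\}$. It sends this disc onto the disc with diameter $[\varphi(\varrho),\varphi(-\varrho)]$, where
\[
\varphi(\varrho)=-\frac1\varrho,\qquad0<\varphi(-\varrho)=\frac{4T+1}{4T+1-1/(2T)}\leq1+\frac1{8T^2}.
\]
Hence $\abs{g}\leq2$ on $\{\abs{\zeta}\leq\varrho\}$. By Cauchy's inequalities, the Taylor coefficients of $g$ satisfy $\abs{g_k}\leq2\varrho^{-k}$, and $\sum_k\abs{g_k}\leq5T$. Set $\Delta_k=g_k/(10T)$ for $k\leq T^3$ and $\Delta_k=0$ otherwise, and let $f(\zeta)=\sum_k\Delta_k\zeta^k$. If $\abs{\zeta}\leq1+T^{-4}$, then $\abs{\zeta}/\varrho\leq1-1/(4T)$. Therefore
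\begin{equation}
\label{eq:truncation}
\sum_k\abs{\Delta_k}\leq\frac12,\qquad\abs{f(\zeta)-\frac{g(\zeta)}{10T}}\leq e^{-T^2/4}\quad\text{for }\abs{\zeta}\leq1+T^{-4}.
\end{equation}

\paragraph{Step 2 --- Two laws.}
Consider the probability vector on $\{0,\dots,N\}$ given by
\[
\pi_k=\abs{\Delta_k}+\frac{1-\sum_l\abs{\Delta_l}}{N+1}.
\]
Let $\nu$ now be the uniform law on the ball of $\R^3$ with center $0$ and radius $1/2$. Under $P_\pm$, the pair $(W,K)$ has law $(\pi_k\pm x_1\Delta_k)\,\nu(dx)$. Given $(W,K)$, the vector $Y$ is uniform among the elements of $\{-1,0,1\}^N$ which have $K$ nonzero coordinates. Finally,
\[
X=\left(W,\frac Y{2\sqrt N}\right)\in\R^{3+N}\subset H .
\]
We have $\nrm{X}\leq1$, and the density of $W$ with respect to $\nu$ is at most $5/4$. Projecting on $\R^3$, we see that, for every line $D$ and every $\alpha$,
\[
\PP(\dist(X,D)<r)\leq\frac54\cdot6r^2\leq\frac12,\qquad\E\nrm{X-\alpha}^{-2}\leq\frac54\int\nrm{x}^{-2}\nu(dx)=15 .
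\]
Both laws thus satisfy \textbf{A4} and the additional conditions in (ii).

\paragraph{Step 3 --- The medians are separated.}
The law of $X$ under $P_-$ is that of $-X$ under $P_+$, so that $m_-=-m_+$. Under $P_+$, the map $\Phi$ vanishes at $m_+$ and is $8$-Lipschitz, by \eqref{eq:unit}. Hence $8\nrm{m_+}\geq\nrm{\Phi(0)}$. In the first coordinate of $\Phi(0)$, the terms in $\pi_k$ vanish by symmetry. Using \eqref{eq:laplace}, we get
\[
8\nrm{m_+}\geq\sum_k\Delta_k\int\frac{x_1^2\,\nu(dx)}{\sqrt{\nrm{x}^2+k/(4N)}}=\int_0^\infty f\big(e^{-\lambda/(4N)}\big)h(\lambda)\,d\lambda,
\]
where
\[
h(\lambda)=\frac1{\sqrt{\pi\lambda}}\int x_1^2e^{-\lambda\nrm{x}^2}\nu(dx).
\]
The function $h$ is positive, its integral is at most $1/2$, and $h(\lambda)\geq c\lambda^{-3}$ for $\lambda\geq1$. The function $g$ is nonnegative on $[0,1]$. If $0\leq\zeta\leq1/T$, then $w\leq1+2/T$, and $g(\zeta)\geq e^{-T(w-1/2)}\geq e^{-2}e^{-T/2}$. This applies to $\zeta=e^{-\lambda/(4N)}$ when $\lambda\geq4N\ln T$. By \eqref{eq:truncation},
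\begin{equation}
\label{eq:separation}
\nrm{m_+}\geq\frac{c\,e^{-T/2}}{T(N\ln T)^2}-e^{-T^2/4}\geq T^{-14}e^{-T/2}.
\end{equation}

\paragraph{Step 4 --- Reduction of the divergence to a polynomial.}
We may reveal $W$ entirely, since this can only increase the divergence. Let $s$ be the number of observed coordinates of $Y$, and $i$ the number of nonzero ones among them. Given $(W,s,i)$, the rest of the observation has the same law under $P_+$ and $P_-$. Denote by $H_s(i\mid k)$ the hypergeometric law of $i$ given $s$ and $K=k$, and set
\[
\pi_i^s=\sum_k\pi_kH_s(i\mid k),\qquad\Delta_i^s=\sum_k\Delta_kH_s(i\mid k).
\]
Given $s$, the pair $(W,i)$ has law $(\pi_i^s\pm x_1\Delta_i^s)\,\nu(dx)$. Since $\abs{x_1}\leq1/2$ and $\abs{\Delta_i^s}\leq\pi_i^s$, the divergence between the laws of one observation satisfies
\begin{equation}
\label{eq:chi}
\chi^2\leq2\,\EE{\sum_{i=0}^s\frac{(\Delta_i^s)^2}{\pi_i^s}},
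\end{equation}
where $s$ is binomial with parameters $N$ and $p$. The sum is always at most $1$. By Hoeffding's inequality, the values of $s$ such that $\abs{s/N-p}>1/T$ contribute at most $4e^{-2T^3}$ to \eqref{eq:chi}.

Fix $s$ such that $\theta=s/N$ is within $1/T$ of $p$. If $K$ is uniform on $\{0,\dots,N\}$, then $i$ is uniform on $\{0,\dots,s\}$. Hence $\pi_i^s\geq1/(2(N+1))$ and, by Parseval's identity,
\[
\sum_i\frac{(\Delta_i^s)^2}{\pi_i^s}\leq2(N+1)\sup_{\abs{u}=1}\Big|\sum_i\Delta_i^su^i\Big|^2 .
\]
For complex numbers $u$ and $v$ of modulus one, let $x=1-\theta+\theta uv$ and $y=1-\theta+\theta v$. Computing the joint generating function of the two counts for a $\theta$-sample, we find
\[
Q(u,v):=\sum_k\Delta_kx^ky^{N-k}=\sum_{s'=0}^N\binom N{s'}\theta^{s'}(1-\theta)^{N-s'}v^{s'}\sum_i\Delta_i^{s'}u^i .
\]
The largest binomial weight is the one of index $s'=s$, so that it is at least $1/(N+1)$. Extracting the coefficient of $v^s$, we obtain
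\begin{equation}
\label{eq:chiQ}
\sum_i\frac{(\Delta_i^s)^2}{\pi_i^s}\leq2(N+1)^3\sup_{\abs{u}=\abs{v}=1}\abs{Q(u,v)}^2 .
\end{equation}

\paragraph{Step 5 --- The bound on the polynomial.}
We claim that $\abs{Q(u,v)}\leq Ce^{-T/(2\rho)}$. Note that $\abs{x}\leq1$ and $\abs{y}^2=1-\theta(1-\theta)\abs{1-v}^2$. If $\abs{1-v}\geq T^{-2}$, then $\abs{Q}\leq\abs{y}^{N-T^3}\leq e^{-cT^2}$, which is enough.

Suppose that $\abs{1-v}<T^{-2}$. Then $\zeta=x/y$ satisfies $\abs{\zeta}\leq1+T^{-4}$, and $Q=y^Nf(\zeta)$. By \eqref{eq:truncation}, it suffices to bound $\abs{g(\zeta)}$. If $u=1$, then $\zeta=1$ and $g(\zeta)=0$. Otherwise,
\[
w=\frac y{y-x}=\frac yv\,w_0,\qquad w_0=\frac1{\theta(1-u)},\qquad\re w_0=\frac1{2\theta},\qquad\abs{\frac yv-1}\leq T^{-2}.
\]
If $\abs{w_0}\geq4T$, then $\abs{1+(w-1/2)/T}\geq2$ and $\abs{g(\zeta)}\leq2^{-T^2}$. If $\abs{w_0}<4T$, then
\[
\re w-\frac12\geq\frac1{2\theta}-\frac4T-\frac12\geq\frac1{2\rho}-\frac CT,
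\]
so that
\[
\abs{g(\zeta)}\leq\left(1+\frac1{2\rho T}-\frac C{T^2}\right)^{-T^2}\leq Ce^{-T/(2\rho)} .
\]
This proves the claim.

\paragraph{Step 6 --- Conclusion.}
By \eqref{eq:chi}, \eqref{eq:chiQ} and the choice of $T$,
\[
n\chi^2\leq CnT^{18}e^{-T/\rho}\leq\frac C{\ln n}.
\]
By \eqref{eq:pinsker}, the laws of $n$ observations under $P_+$ and $P_-$ are within $1/2$ in total variation. For any estimator $\widehat m$, the sign of $\scal{\widehat m,m_+}$ is a test between them, and an error of this test implies a loss of at least $\nrm{m_+}^2$. With \eqref{eq:separation}, we get
\[
\max_\pm\E_\pm\nrm{\widehat m-m_\pm}^2\geq\frac14T^{-28}e^{-T}\geq c\,n^{-\rho}(\ln n)^{-47}.
\]
For large $n$ this is at least $n^{-\rho}(\ln n)^{-48}$, which completes the proof of Theorem~\ref{thm:minimax}.

\end{document}
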